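\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\logit}{logit}

\title{\bf\large Deterministic Returns and Posted Prices\\ with a Rationally Inattentive Buyer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A seller offers a menu of return policies, possibly stochastic, to a buyer who can privately learn anything about his valuation at a cost of $\lambda$ per unit of mutual information. The prior is an arbitrary bounded distribution. Stochastic returns can strictly outperform every posted price. However, every menu can be replaced by a fee and a randomly drawn price with free returns. The replacement preserves each valuation's probability of keeping the product and the buyer's payoff, and it weakly raises revenue. We deduce that if the best posted price earns $R$, no menu earns more than $R+\lambda\log(1+R/\lambda)$. The second term is asymptotically sharp both as $R/\lambda\to0$ and as $R/\lambda\to\infty$. In particular, a posted price earns at least half of the optimal menu revenue, and one half cannot be improved. With several buyers, sequential posted prices earn at least one third of the revenue of any sealed-bid auction.
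\end{abstract}

\section{Introduction}

About one seventh of American retail sales were returned in 2023, according to the figures reported by Lyu (2024). Buyers often have to find out whether a product suits them, and how carefully they do so depends on the terms of sale. A seller could use elaborate terms to steer this effort. She could offer several partial refunds, for example, each with its own chance of keeping the product. Most sellers simply name a price. How much do they lose?

If the buyer's information is fixed, they lose nothing. Every mechanism is then equivalent to a lottery over posted prices, so one price is optimal (Myerson, 1981; Riley and Zeckhauser, 1983). This argument fails when the buyer learns, because a change in the mechanism changes the distribution of his beliefs. Lyu (2024) nevertheless proves that deterministic policies are optimal when there are two valuations and learning is Poisson. We study the question for an arbitrary bounded prior, under the standard model of flexible learning, in which the cost is proportional to mutual information (Sims, 2003).

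Exact optimality of a posted price does not survive. Even with a triangular prior and a small learning cost, a stochastic return policy does strictly better (Proposition \ref{gain}).

Our first main result (Theorem \ref{main}) shows what does survive. Any menu can be replaced by a non-refundable fee, followed by a public draw of a price at which returns are free. Every valuation keeps the product with the same probability as before, and the buyer's payoff is unchanged. He spends weakly less on information, and the seller collects the saving. The seller therefore never needs to randomize the outcome of a return. The best mechanism of the new form solves a concave program (Proposition \ref{best}).

Our second main result (Theorem \ref{bound}) measures the loss from posting a single price. Let $R$ be the best posted-price revenue, $\OPT$ the supremum of revenue over menus, and $\lambda$ the unit cost of information. Then
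\[
\OPT\ \le\ R+\lambda\log\Big(1+\frac R\lambda\Big)\ \le\ 2R .
\]
Neither the number of valuations, nor their range, nor the shape of the prior enters this bound. If $R=100\lambda$, a posted price earns more than 95\% of $\OPT$. The logarithmic term is asymptotically sharp at both ends, so the factor two is exact. The bound also yields a guarantee for auctions (Corollary \ref{auction}).

The proof of Theorem \ref{main} rests on a convexity property of the logit model. Allocation probabilities lie in an interval of length one. We show that, for this reason, the buyer's log-sum-exp surplus function remains convex after one standard logistic shock to his valuation is removed from it by deconvolution. The convexity comes from the matrix-tree theorem. A single supporting-hyperplane inequality then bounds the total surplus of any menu by an average of areas under the posted-price demand curve.

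\medskip
\textbf{Related literature.} The closest papers are Lyu (2024), from which we take the question and the notion of a stochastic return policy, and Mensch (2022). Mensch studies the sale of an indivisible good under posterior-separable costs, including ours. He reduces the problem to the choice of a ``contour'' and a persuasion problem along it. Mensch, Ravid and Thereze study quality provision, and accommodate general priors by letting costs depend only on posterior means. Shi (2012) designs auctions when bidders choose from an ordered family of signals, and Matthews and Persico (2007) study refunds when perfect information has a fixed cost. To our knowledge, neither a reduction to random prices nor a constant revenue guarantee for posted prices was known for mutual-information costs and general priors.

We use the logit characterization of the buyer's behavior due to Mat\v{e}jka and McKay (2015) and Caplin, Dean and Leahy (2019). Its two-action case is central to Yang (2020) and Ravid (2020). Our supporting-hyperplane step is in the spirit of convex duality in discrete choice (Galichon and Salani\'e, 2022). The link between spanning trees and logarithmic integrals is classical (Burton and Pemantle, 1993). The passage from one buyer to several follows the prophet-inequality method of Samuel-Cahn (1984) and Chawla et al.\ (2010).

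Section \ref{model} sets up the model, and Section \ref{stochastic} shows that stochastic returns can beat a posted price. Sections \ref{deterministic} and \ref{posted} contain the two main theorems. Sections \ref{post} and \ref{several} give extensions, and Section \ref{discussion} discusses the limits of the results. Proofs not given in the text are in the Appendix.

\section{Model}\label{model}

A seller (she) has one unit of a product, and a buyer (he) values it at $v$. Both are risk neutral and share a prior $\mu_0$ with bounded support in $\mathbb R$. Valuations and prices are measured net of the seller's cost, so $v$ may be negative. Expectations without a subscript are taken under $\mu_0$.

The seller commits to a \emph{menu}, which is a measurable set of options. Each option specifies a probability $x\in[0,1]$ that the buyer ends up with the product and a net transfer $t$. Both are measurable functions of the option, and $t$ is bounded. The menu contains the outside option $(0,0)$. Two menus are of particular interest.
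\begin{itemize}
\item A \emph{posted price} $p$ is the menu $\{(0,0),(1,p)\}$.
\item A \emph{stochastic return policy} is a menu $\{(0,0),(x_r,t_r),(1,t_b)\}$ with $0<x_r<1$. The price is $t_b$. A buyer who asks for a return is refunded $t_b-t_r$ and keeps the product with probability $x_r$.
\end{itemize}

After seeing the menu, the buyer privately acquires any signal about $v$ and chooses an option. If $\mu$ denotes his random final posterior, his cost is $\lambda\,\E\,\KL(\mu\|\mu_0)$, where $\lambda>0$ and $\KL$ is relative entropy. This is $\lambda$ times the mutual information between $v$ and what he observes. Until Section \ref{post}, learning costs the same before and after purchase. A price with free returns, a price with a cancellation fee and a price with no returns are then all equivalent to a posted price.

Let $\OPT$ be the supremum of the expected transfer over all menus and all optimal responses. Let $R$ be the same supremum over posted prices. Dividing all monetary amounts by $\lambda$, \emph{we set $\lambda=1$ in every formula in which it does not appear.}

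We write $\sigma(u)=1/(1+e^{-u})$ and $\logit=\sigma^{-1}$. We will often use the Gibbs variational inequality: for every belief $\mu$ and bounded function $g$,
\begin{equation}\label{gibbs}
\E_\mu g\le \KL(\mu\|\mu_0)+\log\E e^{g},
\end{equation}
with equality when $d\mu\propto e^g\,d\mu_0$.

\subsection{The buyer's response to a menu}

The buyer gains nothing from information that he does not use. A strategy can therefore be described by a distribution $K_v$ over options for each $v$. For a distribution $P$ over options, define
\begin{equation}\label{logit}
U(v)=\log\int e^{xv-t}\,dP,\qquad dK_v=e^{xv-t-U(v)}\,dP .
\end{equation}

\begin{lem}\label{buyer}
Every optimal strategy has the form \eqref{logit}, where $P$ is its unconditional distribution over options, and it satisfies
\begin{equation}\label{foc}
\E\, e^{xv-t-U(v)}\le1\quad\text{for every option }(x,t).
\end{equation}
Conversely, if $P$ satisfies \eqref{foc}, then \eqref{logit} is an optimal strategy with unconditional distribution $P$. The buyer's payoff is $\E U$.
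\end{lem}

We call $U$ the \emph{rent function}. Valuation $v$ ends up with the product with probability $U'(v)$. Condition \eqref{foc} for the outside option reads
\begin{equation}\label{IR}\tag{IR}
\E\, e^{-U}\le1 .
\end{equation}

\subsection{Posted prices}

Let $\Lambda$ be a standard logistic variable, with distribution function $\sigma$, independent of $v$. Put $S=v+\Lambda$. We index prices by a \emph{threshold} $\theta$, and define
\begin{gather*}
q(\theta)=\Pr(S>\theta)=\E\,\sigma(v-\theta),\qquad p(\theta)=\theta+\logit q(\theta),\qquad \rho(\theta)=p(\theta)q(\theta),\\
U_\theta(v)=\log\big(1-q(\theta)+q(\theta)e^{v-p(\theta)}\big)=\log(1-q(\theta))+\log(1+e^{v-\theta}).
\end{gather*}

\begin{lem}\label{price}
The functions $q$, $p$ and $U_\theta$ extend continuously to $\theta\in[-\infty,\infty]$, and $p$ is bounded and nondecreasing. For every $\theta\in[-\infty,\infty]$,
\begin{align}
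\E\, e^{-U_\theta(v)}=\E\, e^{v-p(\theta)-U_\theta(v)}&=1,\label{norm}\\
\E U_\theta+\rho(\theta)&=\E\big[p(S)\mathbf 1_{\{S>\theta\}}\big].\label{area}
\end{align}
At the price $p(\theta)$, it is optimal to buy with probability $\sigma(v-\theta)$, and the rent function is $U_\theta$. Moreover, $R=\max_\theta\rho(\theta)$.
\end{lem}

Equation \eqref{area} says that total surplus, net of the learning cost, is the area under the demand curve. At $\theta=-\infty$ the buyer purchases without learning, at the price $-\log\E e^{-v}$. This is the analogue of Lyu's learning-deterrence price. At $\theta=+\infty$ he never purchases.

\subsection{Random prices}

A \emph{random-price mechanism} consists of a fee $f$ and a distribution $\xi$ on $[-\infty,\infty]$. If the buyer pays the fee, the seller publicly draws $\theta\sim\xi$ and offers the product at the price $p(\theta)$ with free returns. The fee is not refunded. The buyer may learn at any time, including before he decides whether to pay the fee. Define
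\[
\bar f(\xi)=-\log\E\exp\Big(-\int U_\theta(v)\,d\xi(\theta)\Big).
\]
By \eqref{norm} and Jensen's inequality, $\bar f(\xi)\ge0$. We call the mechanism \emph{implementable} if $f\le\bar f(\xi)$. Equivalently, its rent function $U=\int U_\theta\,d\xi-f$ satisfies \eqref{IR}.

\begin{lem}\label{fee}
In an implementable random-price mechanism, it is optimal for the buyer to pay the fee without learning and then to respond to the realized price as in Lemma \ref{price}. His payoff is $\E U$, and revenue is $f+\int\rho\,d\xi$.
\end{lem}

\section{The gain from stochastic returns}\label{stochastic}

We first construct a family of stochastic return policies. Fix $x_r\in[0,1)$ and $\theta\in\mathbb R$. Let $s(v)=\sigma\big((1-x_r)(v-\theta)/\lambda\big)$ and $a=\E s$, and set
\begin{equation}\label{policy}
t_r=-\lambda\log\frac{\E[(1-s(v))e^{-x_rv/\lambda}]}{1-a},\qquad t_b=t_r+(1-x_r)\theta+\lambda\logit a .
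\end{equation}
Let $P$ put mass $a$ on $(1,t_b)$ and mass $1-a$ on $(x_r,t_r)$. With $\lambda=1$, we have
\[
e^{U(v)}=\frac{(1-a)e^{x_rv-t_r}}{1-s(v)}=\frac{a\,e^{v-t_b}}{s(v)},
\]
so \eqref{foc} holds with equality for all three options. The buyer thus always purchases, and asks for a return with probability $1-s(v)$. Revenue is
\begin{equation}\label{policyrev}
t_r+a\big((1-x_r)\theta+\lambda\logit a\big).
\end{equation}

\begin{prop}\label{gain}
Suppose that the prior has a bounded density, and that $u\Pr(v>u)$ has a unique maximizer $u^*$, with $0<\Pr(v>u^*)<1$. If
\[
\E[v\mid v<u^*]>u^*\Pr(v>u^*),
\]
then for all small $\lambda$ some stochastic return policy earns strictly more than $R$.
\end{prop}

For the density $2(1-v)$ on $[0,1]$, the two sides are $7/45$ and $4/27$, so the condition holds. The intuition is that a small chance of keeping the product is not worth investigating. The seller can sell that chance to returning buyers at their average valuation, and its opportunity cost is the monopoly revenue.

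\section{Deterministic returns suffice}\label{deterministic}

\begin{thm}\label{main}
Fix any menu and any optimal response to it. There is an implementable random-price mechanism under which
\begin{enumerate}
\item every valuation ends up with the product with the same probability;
\item the buyer has the same rent function and the same payoff;
\item the learning cost is weakly lower, and revenue is weakly higher.
\end{enumerate}
\end{thm}

The proof uses two lemmas. The first inverts the addition of logistic noise. Let $\Sigma=\{\tau+iy:\tau\in\mathbb R,\ |y|\le\pi\}$. For a function $g$ on $\Sigma$, write
\[
\tilde g(\tau)=\frac1{2\pi}\int_{-\pi}^{\pi}g(\tau+iy)\,dy .
\]

\begin{lem}\label{invert}
Let $g$ be continuous on $\Sigma$ and analytic in its interior, with $|g(\tau+iy)|\le Ce^{c|\tau|}$ for some $c\in(0,1)$. Then $\E\,\tilde g(u+\Lambda)=g(u)$ for every real $u$.
\end{lem}

The second lemma is the main step.

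\begin{lem}\label{convex}
Let $w$ be a finite positive measure on options with $w(0<x<1)>0$. Then
\[
M(h)=\frac1{2\pi}\int_{-\pi}^{\pi}\log\Big|\int e^{h+ixy}\,dw\Big|\,dy
\]
is finite and convex on the space of bounded measurable real functions $h$ of the option.
\end{lem}

\begin{proof}
For $|y|\le\pi$ and $x\in[0,1]$, we have $\cos((x-\frac12)y)\ge\sin\pi x$. Hence
\begin{equation}\label{nonzero}
\operatorname{Re}\Big(e^{-iy/2}\int e^{h+ixy}\,dw\Big)\ge\int e^h\sin(\pi x)\,dw>0,
\end{equation}
and $M$ is finite.

Put $\omega=-e^{iy}$. For $0<x<1$, the function $(1+e^{-iy})e^{ixy}$ vanishes at $y=\pm\pi$, so it is a continuous function of $\omega$ on the unit circle. Direct integration shows that its Fourier coefficient on $\omega^k$ is $-r_k(x)$, where
\[
r_k(x)=\frac{\sin\pi x}{\pi(k-x)(k+1-x)} .
\]
These coefficients are absolutely summable, and $r_k(x)>0$ for every integer $k\ne0$. They sum to zero because the function vanishes at $\omega=1$. Therefore
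\[
(1+e^{-iy})e^{ixy}=\sum_{k\ne0}r_k(x)(1-\omega^k).
\]
This also holds at $x=0$ and $x=1$ if we set $r_{-1}(0)=r_1(1)=1$ and set the other coefficients with $k\neq 0$ to zero. The sum $\sum_{k\ne0}r_k(x)=\sin(\pi x)/(\pi x(1-x))$ is bounded in $x$. Integrating against $e^h\,dw$ gives
\[
(1+e^{-iy})\int e^{h+ixy}\,dw=B_h(\omega):=\sum_{k\ne0}b_k(h)(1-\omega^k),\qquad b_k(h)=\int r_k(x)e^h\,dw .
\]

Consider the directed graph on $\mathbb Z/n\mathbb Z$ in which, for $m\not\equiv0$, the edge from $j$ to $j+m$ has weight $\sum_{k\equiv m}b_k(h)$. By H\"older's inequality, each weight is log-convex in $h$. Let $L_n(h)$ be the Laplacian of this graph: its off-diagonal entries are minus the weights, and its rows sum to zero. It is a circulant matrix, and its eigenvalues are the numbers $B_h(\omega)$ with $\omega^n=1$.

The directed matrix-tree theorem (Tutte, 1948), applied after joining every vertex to a new root by an edge of weight $\varepsilon>0$, says that $\det(\varepsilon I+L_n(h))$ is the sum, over spanning trees directed toward that root, of the product of the edge weights. Sums and products of log-convex functions are log-convex. It follows that
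\[
\frac1n\log\det(\varepsilon I+L_n(h))=\frac1n\sum_{\omega^n=1}\log|\varepsilon+B_h(\omega)|
\]
is convex in $h$.

The function $B_h$ is continuous and has nonnegative real part. As $n\to\infty$, these Riemann sums therefore converge to the average of $\log|\varepsilon+B_h|$ over the circle. As $\varepsilon\downarrow0$, that average decreases to the average of $\log|B_h|$. The latter equals $M(h)$, because $\int_{-\pi}^\pi\log|1+e^{-iy}|\,dy=0$. Pointwise limits of convex functions are convex.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $P$ and $U$ be as in Lemma \ref{buyer}. Put $dw=e^{-t}dP$ and, for complex $\zeta$,
\[
Z(\zeta)=\int e^{x\zeta}\,dw,\qquad T(\zeta)=\frac1{Z(\zeta)}\int t\,e^{x\zeta}\,dw .
\]
On the real line $U=\log Z$, and $T(v)$ is the expected transfer from valuation $v$. The menu's revenue is $\E T(v)$.

Suppose first that $x\in\{0,1\}$ almost surely. Then $U=U_\theta-f$ for some $\theta\in[-\infty,\infty]$ and some constant $f$. The fee $f$ followed by the price $p(\theta)$ is implementable by \eqref{IR}. It gives the same joint distribution of $v$ and $x$, and the same payoff. The buyer now pays only for the information contained in $x$, so all three claims follow. From now on, assume $w(0<x<1)>0$.

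\emph{Step 1: constructing the random price.} By \eqref{nonzero} with $h=\tau x$, the function $Z$ has no zero in $\Sigma$. Hence $U=\log Z$ extends analytically to $\Sigma$, and
\begin{equation}\label{arg}
|\operatorname{Im}U(\tau+iy)-y/2|<\pi/2 .
\end{equation}
Choose $\delta>0$ with $w(\delta\le x\le1-\delta)>0$. Then \eqref{nonzero} gives
\[
Z(\tau)/|Z(\tau+iy)|\le Ce^{(1-\delta)|\tau|}\quad\text{on }\Sigma.
\]
Thus $U$ grows at most linearly, and Lemma \ref{invert} applies to $U$, $U'$ and $T$. Their transforms are real, by conjugate symmetry.

We have $\tilde U(\tau)=M(\tau x)$, so $\tilde U$ is convex by Lemma \ref{convex}. Its derivative is
\[
X(\tau):=\frac1{2\pi}\int_{-\pi}^\pi U'(\tau+iy)\,dy=\frac1\pi\operatorname{Im}U(\tau+i\pi).
\]
Thus $X$ is continuous and nondecreasing, and it takes values in $(0,1)$ by \eqref{arg}. Let $\xi$ be the distribution on $[-\infty,\infty]$ with $\xi([-\infty,\tau])=X(\tau)$. For each real $u$, Lemma \ref{invert} yields
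\[
U'(u)=\E X(u+\Lambda)=\int\sigma(u-\theta)\,d\xi(\theta)=\int U_\theta'(u)\,d\xi(\theta).
\]
Consequently $U=\int U_\theta\,d\xi-f$ for some constant $f$. The mechanism $(f,\xi)$ is implementable by \eqref{IR}. Lemma \ref{fee} gives claims 1 and 2.

\emph{Step 2: comparing revenues.} The variable $S=v+\Lambda$ has a continuous distribution, so $q(S)$ is uniform. Hence
\[
\Lambda^*:=S-p(S)=-\logit q(S)
\]
is also standard logistic. At the point $\tau x$, the directional derivative of $M$ is linear in the direction. It equals $\tilde T(\tau)$ in the direction $t$ and $X(\tau)$ in the direction $x$. Since $t+\Lambda^*x=Sx+(t-p(S)x)$, convexity of $M$ gives
\begin{equation}\label{support}
M(t+\Lambda^*x)\ \ge\ \tilde U(S)+\tilde T(S)-p(S)X(S).
\end{equation}

We now take expectations. Apply Lemma \ref{invert} at $u=0$ to $g(\zeta)=\log\int e^{x\zeta}dP$, which satisfies its hypotheses by the argument of Step 1. Since $\tilde g(\tau)=M(t+\tau x)$, the left side of \eqref{support} has expectation $g(0)=0$. Applying the same lemma conditionally on $v$ gives $\E\tilde U(S)=\E U(v)$ and $\E\tilde T(S)=\E T(v)$. Therefore, by \eqref{area},
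\[
\E U+\E T\le\E[p(S)X(S)]=\int\big(\E U_\theta+\rho(\theta)\big)\,d\xi=\E U+f+\int\rho\,d\xi .
\]
Revenue is thus weakly higher under $(f,\xi)$. The allocation and the buyer's payoff are unchanged, so the learning cost is lower by the same amount.
\end{proof}

\section{The performance of a posted price}\label{posted}

Given $\xi$, the seller should charge the largest implementable fee. She then earns
\[
\Phi(\xi)=\int\rho\,d\xi+\bar f(\xi),
\]
which is concave in $\xi$. Define the \emph{quitting belief} $\nu_\theta$ by $d\nu_\theta=e^{-U_\theta}d\mu_0$. For finite $\theta$, this is the posterior of a buyer who declines the price $p(\theta)$.

\begin{prop}\label{best}
An optimal implementable random-price mechanism exists, and
\[
\OPT\le\max_\xi\Phi(\xi)=\min_\nu\ \max_\theta\big\{\rho(\theta)+\lambda\,\KL(\nu\|\nu_\theta)\big\},
\]
where $\nu$ ranges over beliefs. In particular, the posted price $p(\theta^*)$ is optimal among all menus if $\rho(\theta^*)-\rho(\theta)\ge\lambda\,\KL(\nu_{\theta^*}\|\nu_\theta)$ for every $\theta$.
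\end{prop}

The formula locates the gain from randomization. Different prices make the buyer look for different kinds of bad news. Before he knows the price, no single investigation suits all of them, and so he is willing to pay a fee. The next theorem bounds this gain.

\begin{thm}\label{bound}
For every bounded prior and every $\lambda>0$,
\[
\OPT\le R+\lambda\log(1+R/\lambda)\le2R .
\]
Moreover, let $\Psi(r)$ be the supremum of $\OPT$ over all priors with $R\le r$. Then
\[
\frac{\Psi(r)-r}{\lambda\log(1+r/\lambda)}\longrightarrow1\qquad\text{both as }r/\lambda\to0\text{ and as }r/\lambda\to\infty .
\]
Both limits are achieved by stochastic return policies and priors with three nonnegative valuations. In particular, the supremum of $\OPT/R$ over priors with $R>0$ is exactly $2$.
\end{thm}

\begin{proof}[\bf Proof of the upper bound]
By Theorem \ref{main}, it suffices to show that $\Phi(\xi)\le R+\log(1+R)$ for every $\xi$.

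\emph{Step 1: removing negative prices.} Let $\theta_0=\inf\{\theta:p(\theta)\ge0\}$, with $\inf\emptyset=+\infty$. Let $\xi^+$ be the distribution of $\max\{\theta,\theta_0\}$ when $\theta\sim\xi$. The functions
\[
V=\int U_\theta\,d\xi^+,\qquad g=\int_{\theta<\theta_0}(U_\theta-U_{\theta_0})\,d\xi
\]
are nondecreasing in $v$. Let $d\nu\propto e^{-V}d\mu_0$. This belief has a nonincreasing density with respect to $\mu_0$, so $\E_\nu g\le\E g$. By Jensen's inequality,
\[
\bar f(\xi)-\bar f(\xi^+)=-\log\E_\nu e^{-g}\le\E_\nu g\le\E g .
\]
Together with \eqref{area}, this gives
\[
\Phi(\xi)-\Phi(\xi^+)\le\int_{\theta<\theta_0}\E\big[p(S)\mathbf 1_{\{\theta<S\le\theta_0\}}\big]\,d\xi\le0 .
\]
We may therefore assume that, $\xi$-almost surely, $p(\theta)\ge0$ or $q(\theta)=0$.

\emph{Step 2: the rent at the valuation $R$.} We claim that
\begin{align}
e^{U_\theta(R)}&\ge\frac1{1+R}&&\text{for all }\theta,\label{low}\\
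\rho(\theta)+U_\theta(R)&\le R&&\text{if }p(\theta)\ge0\text{ or }q(\theta)=0.\label{high}
\end{align}
Write $p=p(\theta)$ and $q=q(\theta)$. Both claims are clear if $q=0$. Otherwise put $k=(1-q)/q$. Since $p\le R/q=R+Rk$,
\[
e^{U_\theta(R)}=1-q+qe^{R-p}\ge\frac{k+e^{-Rk}}{1+k}.
\]
Now $(1+R)(k+e^{-Rk})\ge k+Rk+e^{-Rk}\ge k+1$, which proves \eqref{low}. If $p\ge R$, then $U_\theta(R)\le0$, and \eqref{high} follows from $\rho(\theta)\le R$. For $p\in[0,R]$, hold $q$ fixed and note that $qp+\log(1-q+qe^{R-p})$ is convex in $p$ and at most $R$ at both endpoints. This proves \eqref{high}.

\emph{Step 3: bounding the fee.} We use the following characterization of Stieltjes functions (Schilling, Song and Vondra\v{c}ek, 2012, Corollary 7.4). Suppose $H$ is analytic on $\mathbb C\setminus(-\infty,0]$, positive on $(0,\infty)$, and satisfies $\operatorname{Im}H\le0$ on the upper half-plane. Then
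\[
H(z)=\frac{c_0}{z}+c_1+\int_{(0,\infty)}\frac{dm(s)}{z+s}
\]
for some $c_0,c_1\ge0$ and some positive measure $m$. Take
\[
H(z)=\exp\Big(-\int\log\frac{z+e^\theta}{e^R+e^\theta}\,d\xi(\theta)\Big),
\]
where the ratio is $1$ at $\theta=+\infty$. On the upper half-plane, the argument of $H$ lies in $(-\pi,0]$, so the characterization applies. Since $H(e^R)=1$, it gives a probability distribution $\eta$ on $[-\infty,\infty]$ with
\[
H(z)=\int\frac{e^R+e^\theta}{z+e^\theta}\,d\eta(\theta).
\]
(The map from $\xi$ to $\eta$ is a form of the Markov--Krein correspondence.) At $z=e^v$, the integrand equals $e^{U_\theta(R)-U_\theta(v)}$. Taking expectations of both expressions for $H(e^v)$, and using \eqref{norm} and \eqref{low}, we obtain
\[
\exp\Big(\int U_\theta(R)\,d\xi-\bar f(\xi)\Big)=\int e^{U_\theta(R)}\,d\eta\ge\frac1{1+R}.
\]
Finally, by \eqref{high},
\[
\Phi(\xi)\le\int\big(\rho(\theta)+U_\theta(R)\big)\,d\xi+\log(1+R)\le R+\log(1+R).\qedhere
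\]
\end{proof}

The matching examples are in the Appendix. In Lyu's terms, a posted price must choose between a mass market and a niche market. In the examples that approach the factor two, the two markets are about equally profitable. A small probability $x_r$ extracts almost all of the mass-market revenue through $t_r$. The remaining probability $1-x_r$ is sold to the niche market.

\section{Cheaper post-purchase learning}\label{post}

Suppose now that information costs $\lambda_B\ge\lambda$ per unit before purchase and $\lambda$ afterward. A refund mechanism is a menu from which the buyer chooses after purchase. It need not contain $(0,0)$, so it may impose a cancellation fee. In a random-price mechanism, purchase occurs when the fee is paid.

\begin{cor}\label{twospeed}
Consider any refund mechanism under which the buyer optimally purchases before learning. There is a random-price mechanism under which he also optimally purchases before learning, and for which the three conclusions of Theorem \ref{main} hold.
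\end{cor}

The reason is that the participation constraint becomes $\E e^{-U/\lambda_B}\le1$. It still depends only on the rent function, which our construction preserves.

\section{Several buyers}\label{several}

Return to equal learning costs before and after purchase. Suppose the seller has $k$ identical units and faces $n$ buyers, each of whom wants one unit. Valuations are independent, and priors and unit costs $\lambda_i$ may differ. Each buyer can learn only about his own valuation.

In a \emph{sealed-bid auction}, buyers learn and then simultaneously send messages. An arbitrary feasible rule maps the messages to a random allocation and bounded transfers. Each buyer may abstain and receive $(0,0)$. Under \emph{sequential posted prices}, the seller approaches the buyers in turn while supplies last, and each buyer learns after receiving his offer.

\begin{cor}\label{auction}
There are prices $p_1,\dots,p_n$ such that sequential posted pricing, in any fixed order, earns at least one third of the revenue of every equilibrium of every sealed-bid auction.
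\end{cor}

\begin{proof}
Let $R_i(\kappa)=\max_\theta q_i(\theta)(p_i(\theta)-\kappa)$ be the best posted-price profit from buyer $i$ when a unit costs $\kappa$. This function is nonnegative, continuous and nonincreasing. Hence some $\kappa\ge0$ satisfies $k\kappa=\sum_iR_i(\kappa)$.

In an equilibrium, buyer $i$ responds optimally to the menu of interim allocation probabilities and transfers. Theorem \ref{bound}, applied to the valuation $v_i-\kappa$ and the transfers $t_i-\kappa x_i$, gives $\E[t_i-\kappa x_i]\le2R_i(\kappa)$. Since $\sum_i\E x_i\le k$, the auction earns at most $3k\kappa$.

Now offer each buyer the price that attains $R_i(\kappa)$, and let $\gamma$ be the probability of selling out. Each buyer receives an offer with probability at least $1-\gamma$, independently of his valuation. Split each payment into $\kappa$ and the remainder. Revenue is at least $\gamma k\kappa+(1-\gamma)\sum_iR_i(\kappa)=k\kappa$.
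\end{proof}

\section{Discussion}\label{discussion}

\textbf{Scope.} Our proofs use mutual-information costs, and they assume that the buyer has no private information before he sees the offer. We have not characterized the best menu for every prior. We have shown that every menu is dominated by a random-price mechanism, and we have bounded what either can add to a posted price. We do not claim that the constant in Corollary \ref{auction} is sharp.

\medskip
\textbf{Several rounds of learning.} The revenue bound covers all menus and all implementable random-price mechanisms. In each of these, the buyer needs only one round of learning. Some restriction of this kind is necessary.

\begin{prop}\label{rounds}
For every $C$, there are a two-point prior with $R>0$ and a mechanism that earns more than $CR$. The mechanism charges a fee and then draws a price, and the buyer optimally learns both before paying the fee and after the draw.
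\end{prop}

The optimal mechanism with many rounds, for a general prior, is not determined here.

\section*{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{buyer}]
Write $U^P$ and $K^P$ for the objects in \eqref{logit}. For every strategy $K$ and every distribution $P$,
\begin{equation}\label{identity}
\E\int(xv-t)\,dK_v-\E\,\KL(K_v\|P)=\E U^P-\E\,\KL(K_v\|K^P_v).
\end{equation}
The mutual information of $K$ is the minimum of $\E\,\KL(K_v\|P)$ over $P$, attained at the unconditional distribution of $K$. The buyer's value is therefore $\sup_P\E U^P$. If $K$ is optimal and has unconditional distribution $P$, then $K=K^P$ and $P$ attains this supremum. Conversely, $K^P$ is optimal whenever $P$ attains it.

The map $P\mapsto\E U^P$ is concave, and \eqref{foc} is its necessary and sufficient first-order condition. The left side of \eqref{foc} averages to one under $P$. When \eqref{foc} holds, it thus holds with equality $P$-almost surely, so $K^P$ has unconditional distribution $P$.
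\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{price}]
For finite $\theta$, we have $e^{-U_\theta}=(1-\sigma(v-\theta))/(1-q)$ and $e^{v-p-U_\theta}=\sigma(v-\theta)/q$. This gives \eqref{norm}. Also,
\[
e^{p(\theta)}=\frac{\E[e^v/(e^\theta+e^v)]}{\E[1/(e^\theta+e^v)]}.
\]
This is the mean of $e^v$ under a belief that increases with $\theta$ in the likelihood-ratio order. Hence $p$ is nondecreasing, with limits $-\log\E e^{-v}$ and $\log\E e^v$. The continuous extension follows, and \eqref{norm} passes to the limits. Lemma \ref{buyer} then gives optimality.

Next, $\frac d{d\theta}\E U_\theta=-q'/(1-q)-q$ and $\rho'=q'p+q+q'/(1-q)$. Both sides of \eqref{area} therefore have derivative $q'p$, and both vanish at $+\infty$.

Finally, consider any optimal response to any price $p$, with purchase probability $q$. If $0<q<1$, Lemma \ref{buyer} shows that $(p,q)=(p(\theta),q(\theta))$ for $\theta=p-\logit q$. If $q=1$, then \eqref{IR} gives $p\le p(-\infty)$. If $q=0$, revenue is $\rho(+\infty)=0$. Thus $R=\max\rho$.
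\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{fee}]
The stated strategy earns $\E U$. Consider any other strategy, and let $\mu$ be the final posterior. If the buyer stays out, \eqref{gibbs} and \eqref{IR} give $-\KL(\mu\|\mu_0)\le\E_\mu U$. Suppose he enters, draws $\theta$, and chooses the payoff $u(v)\in\{0,v-p(\theta)\}$. Then \eqref{gibbs} and \eqref{norm} give
\[
\E_\mu u-f-\KL(\mu\|\mu_0)\le\E_\mu U_\theta-f .
\]
His payoff is therefore at most $\E[U(v)\mathbf 1_{\rm out}+(U_\theta(v)-f)\mathbf 1_{\rm in}]$. This equals $\E U$, because $\theta$ is independent of the valuation and the entry decision jointly.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{gain}]
At any price $p$, the buyer can learn whether $v>p$ at a cost of at most $\lambda\log2$. His expected loss from wrong decisions is therefore at most $\lambda\log2$. Since the density is bounded, demand converges to $\Pr(v>p)$ uniformly in $p$ as $\lambda\to0$. Optimal prices $p_\lambda$ thus converge to $u^*$, and their demands $q_\lambda$ converge to $\Pr(v>u^*)\in(0,1)$. Hence $\theta_\lambda=p_\lambda-\lambda\logit q_\lambda\to u^*$.

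Use the policy \eqref{policy} with $\theta=\theta_\lambda$. At $x_r=0$, the revenue \eqref{policyrev} equals $R$, and its derivative in $x_r$ is
\[
\frac{\E[v(1-s(v))]}{1-q_\lambda}-\theta_\lambda q_\lambda+\frac{\partial a}{\partial x_r}\Big(p_\lambda+\frac\lambda{1-q_\lambda}\Big).
\]
If the density is bounded by $C$, then $|\partial a/\partial x_r|\le C\lambda\int|u|\sigma'(u)\,du\to0$. The derivative therefore converges to $\E[v\mid v<u^*]-u^*\Pr(v>u^*)>0$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{invert}]
Let $G$ be a primitive of $g$ on $\Sigma$. It satisfies a growth bound of the same form, and $\tilde g(\tau)=(G(\tau+i\pi)-G(\tau-i\pi))/(2\pi i)$. Let $k(\zeta)=1/(4\sinh^2((\zeta-u)/2))$. The density of $u+\Lambda$ at $\tau$ is $-k(\tau\pm i\pi)$. Hence
\[
\E\,\tilde g(u+\Lambda)=\frac1{2\pi i}\oint_{\partial\Sigma}G(\zeta)k(\zeta)\,d\zeta ,
\]
with counterclockwise orientation. Integrals over distant vertical segments tend to zero because $c<1$. The only pole in $\Sigma$ is at $u$, where $k(\zeta)=(\zeta-u)^{-2}+O(1)$. The residue is $G'(u)=g(u)$.
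\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{best}]
The function $\Phi$ is continuous on the weakly compact set of distributions on $[-\infty,\infty]$, so it has a maximizer $\xi^*$. Theorem \ref{main} gives $\OPT\le\Phi(\xi^*)$. Since $\KL(\nu\|\nu_\theta)=\KL(\nu\|\mu_0)+\E_\nu U_\theta$, inequality \eqref{gibbs} shows that
\[
\Phi(\xi^*)\le\int\big(\rho(\theta)+\KL(\nu\|\nu_\theta)\big)\,d\xi^*\quad\text{for every }\nu,
\]
with equality at $d\nu^*\propto\exp(-\int U_\theta\,d\xi^*)\,d\mu_0$. Moving $\xi^*$ toward a point mass at $\theta$ cannot raise $\Phi$, so
\[
\rho(\theta)+\E_{\nu^*}U_\theta\le\int\big(\rho(\theta')+\E_{\nu^*}U_{\theta'}\big)\,d\xi^*(\theta') .
\]
Adding $\KL(\nu^*\|\mu_0)$ gives $\rho(\theta)+\KL(\nu^*\|\nu_\theta)\le\Phi(\xi^*)$ for every $\theta$. This proves the formula. For the last claim, take $\nu=\nu_{\theta^*}$.
\end{proof}

\begin{proof}[\bf Proof of sharpness in Theorem \ref{bound}]
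Write $R(\mu)$ for the best posted-price revenue under a prior $\mu$. By \eqref{norm}, each pair $(p,q)=(p(\theta),q(\theta))$ for that prior satisfies
\begin{equation}\label{demand}
\E_\mu\frac{e^{v-p}-1}{1-q+qe^{v-p}}=0 .
\end{equation}
Conversely, \eqref{demand} implies \eqref{foc} for both options, so that $q$ is an optimal demand at the price $p$. The integrand is always at most $1/q$, and it is at most $e^{v-p}-1$ when $v\le p$.

\emph{Step 1: adding a niche market.} We claim that if $\mu$ is a bounded prior with $R(\mu)<r$, then for every $\alpha\in(0,1)$,
\begin{equation}\label{glue}
\Psi(r)\ge r-\log\E_\mu e^{-\alpha(v-r)} .
\end{equation}
Fix $r'\in(R(\mu),r)$. For large $N$, let $\varepsilon=r'/N$ and $\mu_N=(1-\varepsilon)\mu+\varepsilon\delta_N$. Let $(p_N,q_N)$ be a pair from Lemma \ref{price} that attains $R(\mu_N)$. We show that $\limsup R(\mu_N)\le r'$. We may assume $0<p_N\le N$ and $q_N>0$, and pass to a subsequence along which $(p_N,q_N)$ converges in $[0,\infty]\times[0,1]$. There are three cases.
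\begin{itemize}
\item If $p_N\to\infty$, then \eqref{demand} gives $1-o(1)\le\varepsilon/q_N$. Hence $p_Nq_N\le r'+o(1)$.
\item If $p_N$ is bounded and $q_N\to0$, revenue tends to zero.
\item If $p_N$ is bounded and $q_N$ has a positive limit, the contribution of the atom to \eqref{demand} vanishes. The limit pair satisfies \eqref{demand} under $\mu$, so its revenue is at most $R(\mu)$.
\end{itemize}
Thus $R(\mu_N)\le r$ for large $N$.

Under $\mu_N$, use the policy \eqref{policy} with $x_r=\alpha$ and $\theta=N-\sqrt N$. Then $s(N)\to1$, while $s$ is exponentially small in $N$ on the support of $\mu$. Hence $a=(1+o(1))r'/N$, and the revenue \eqref{policyrev} converges to $-\log\E_\mu e^{-\alpha v}+(1-\alpha)r'$. Letting $r'\uparrow r$ proves \eqref{glue}.

\emph{Step 2: small $r$.} Fix $A>0$ and $\beta\in(0,1)$. Let $\mu$ put mass $\varepsilon=\beta r$ on $A$ and the rest on $0$. For positive $p$ and $q$, equation \eqref{demand} gives
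\begin{equation}\label{rare}
pq\le\frac\varepsilon{1-\varepsilon}\cdot\frac p{1-e^{-p}} .
\end{equation}
As $r\to0$, we have $p\le\log\E_\mu e^v\to0$. Thus $R(\mu)\le(1+o(1))\beta r<r$. By \eqref{glue},
\[
\Psi(r)-r\ge\beta r(1-e^{-\alpha A})-\alpha r
\]
for small $r$. Letting $A\to\infty$, then $\alpha\to0$ and $\beta\to1$, gives $\liminf_{r\to0}(\Psi(r)-r)/r\ge1$.

\emph{Step 3: large $r$.} Let $c=(\log r)^2$, $b=r+c-2$ and $\ell=r-1-\log b$. Let $\mu$ put mass $c/b$ on $\ell$ and the rest on $b$. Consider a pair $(p(\theta),q(\theta))$, and note that $p\le b$. If $q\le1-(c-1)/b$, then $pq\le b-c+1=r-1$. Otherwise, $\E_\mu e^{-U_\theta}=1$ implies
\[
\frac cb\le1-q+qe^{\ell-p}<\frac{c-1}b+e^{\ell-p},
\]
so $p<\ell+\log b=r-1$. Hence $R(\mu)<r$. For fixed $\alpha\in(0,1)$,
\[
\E_\mu e^{-\alpha(v-r)}\le e\,c\,b^{\alpha-1}+e^{-\alpha(c-2)}=r^{\alpha-1+o(1)} .
\]
By \eqref{glue}, $\Psi(r)-r\ge(1-\alpha-o(1))\log r$. Now let $\alpha\to0$.

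Together with the upper bound, Steps 2 and 3 give both limits. In each step, $\mu_N$ is supported on three nonnegative valuations.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{twospeed}]
Keep $\lambda=1$, and let $U$ be the rent function of the post-purchase menu. By \eqref{identity}, a buyer who purchases with belief $\mu$ can secure at least $\E_\mu U$. Let $d\nu\propto e^{-U/\lambda_B}d\mu_0$. For small $\varepsilon$, he can acquire a signal that leads to $\nu$ with probability $\varepsilon$ and to $\mu_\varepsilon=(\mu_0-\varepsilon\nu)/(1-\varepsilon)$ otherwise. Suppose he leaves at $\nu$ and purchases at $\mu_\varepsilon$. Since $\KL(\mu_\varepsilon\|\mu_0)=O(\varepsilon^2)$, he earns at least
\[
\E U+\varepsilon\lambda_B\log\E e^{-U/\lambda_B}-O(\varepsilon^2).
\]
Immediate purchase is optimal, so $\E e^{-U/\lambda_B}\le1$.

The proof of Theorem \ref{main} used the outside option only to check implementability. It therefore gives $(f,\xi)$ with rent function $U$ and the three stated properties, provided the buyer enters without learning. To verify that he does, repeat the proof of Lemma \ref{fee}. If he stays out, \eqref{gibbs} gives $-\lambda_B\KL(\mu\|\mu_0)\le\E_\mu U$. On the event that he enters, his expected total cost is at least the expectation of $\KL(\mu\|\mu_0)$, by the chain rule and $\lambda_B\ge1$. His payoff is again at most $\E U$.
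\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{rounds}]
Let $v=L$ with probability $\varepsilon=e^{-L}$ and $v=0$ otherwise, and let $L\to\infty$. Since $p(\theta)\le\log\E e^v\le\log2$, inequality \eqref{rare} gives $R=O(\varepsilon)$. Also $R\ge p(-\infty)>0$. Define
\[
s(v)=\sigma\Big(\frac{v-L}2+\frac12\log(1+e^{v-L})\Big),\qquad a=\E s,\qquad d\mu_1=\frac sa\,d\mu_0 .
\]
Then $s(L)$ is a positive constant, $a=\sqrt\varepsilon\,(1+O(\sqrt\varepsilon))$, and $\mu_1(\{L\})$ is of order $\sqrt\varepsilon$. Let $q$, $p$ and $W$ be the demand, price and rent function of Lemma \ref{price} for the prior $\mu_1$ and the threshold $L$. Then $q$ is of order $\sqrt\varepsilon$, and $p=L/2+O(1)$.

The seller charges the fee
\[
f=\logit a+L/2+\tfrac12\log(1-q)=O(\sqrt\varepsilon).
\]
She then tosses a fair coin, and either hands over the product at price zero or offers it at the price $p$. Put $V=(v+W)/2-f$ and $U=\log(1-a+ae^V)$. The choice of $f$ gives $s=ae^{V-U}$. Hence $\E e^{-U}=1$ and $d\mu_1=e^{V-U}d\mu_0$.

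Consider any strategy, with final posterior $\mu$. If the buyer stays out, his net payoff is at most $\E_\mu U$. If he enters, write
\[
\KL(\mu\|\mu_0)=\KL(\mu\|\mu_1)+\E_\mu[V-U]
\]
and apply \eqref{gibbs} under $\mu_1$. His net payoff is at most $\E_\mu[v-f-V+U]$ or $\E_\mu[W-f-V+U]$, according to the coin. Averaging shows that no strategy earns more than $\E U$. All these inequalities are equalities if he enters with probability $s(v)$ and, when offered the price $p$, buys with probability $\sigma(v-L)$. This strategy is therefore optimal. Revenue is $af+aqp/2$, which is of order $\varepsilon L$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{} Burton, R., and R. Pemantle (1993). Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances. \emph{Annals of Probability} 21, 1329--1371.
\bibitem{} Caplin, A., M. Dean, and J. Leahy (2019). Rational inattention, optimal consideration sets, and stochastic choice. \emph{Review of Economic Studies} 86, 1061--1094.
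\bibitem{} Chawla, S., J. Hartline, D. Malec, and B. Sivan (2010). Multi-parameter mechanism design and sequential posted pricing. \emph{Proceedings of STOC}, 311--320.
\bibitem{} Galichon, A., and B. Salani\'e (2022). Cupid's invisible hand: Social surplus and identification in matching models. \emph{Review of Economic Studies} 89, 2600--2629.
\bibitem{} Lyu, Q. (2024). Optimal refund mechanism with consumer learning. arXiv:2404.14927.
\bibitem{} Mat\v{e}jka, F., and A. McKay (2015). Rational inattention to discrete choices: A new foundation for the multinomial logit model. \emph{American Economic Review} 105, 272--298.
\bibitem{} Matthews, S., and N. Persico (2007). Information acquisition and refunds for returns. Working paper, University of Pennsylvania.
\bibitem{} Mensch, J. (2022). Screening inattentive buyers. \emph{American Economic Review} 112, 1949--1984.
\bibitem{} Mensch, J., D. Ravid, and J. Thereze. Monopoly, quality, and costly information. arXiv:2202.09985.
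\bibitem{} Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.
\bibitem{} Ravid, D. (2020). Ultimatum bargaining with rational inattention. \emph{American Economic Review} 110, 2948--2963.
\bibitem{} Riley, J., and R. Zeckhauser (1983). Optimal selling strategies: When to haggle, when to hold firm. \emph{Quarterly Journal of Economics} 98, 267--289.
\bibitem{} Samuel-Cahn, E. (1984). Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Annals of Probability} 12, 1213--1216.
\bibitem{} Schilling, R., R. Song, and Z. Vondra\v{c}ek (2012). \emph{Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter.
\bibitem{} Shi, X. (2012). Optimal auctions with information acquisition. \emph{Games and Economic Behavior} 74, 666--686.
\bibitem{} Sims, C. (2003). Implications of rational inattention. \emph{Journal of Monetary Economics} 50, 665--690.
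\bibitem{} Tutte, W. T. (1948). The dissection of equilateral triangles into equilateral triangles. \emph{Proceedings of the Cambridge Philosophical Society} 44, 463--482.
\bibitem{} Yang, M. (2020). Optimality of debt under flexible information acquisition. \emph{Review of Economic Studies} 87, 487--536.
\end{thebibliography}

\end{document}
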